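\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\fo}{\mathfrak o}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\newcommand{\bi}{\mathbf i}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Christoffel-Geronimus-Uvarov formulae of minimal order]
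{Bi-orthogonal systems on the unit circle and Christoffel-Geronimus-Uvarov formulae of minimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the least order of a Christoffel-Geronimus-Uvarov determinant for an arbitrary rational modification, point masses included, of a scalar or matrix weight on the unit circle. The order is read off from the local Smith exponents of the modification. We give a formula attaining it and extend the formula to weights whose Toeplitz determinants vanish. In all large degrees we prove the matching lower bound for determinants built from the Christoffel-Darboux kernel, and we classify the possible degenerations of the modified system by a majorisation relation. Conversely, two bi-orthogonal systems connected by polynomial matrices of bounded degree, even along a subsequence, have rationally related weights.
\end{abstract}

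\maketitle

\section{Motivations}

Heine's identity evaluates the Haar average of $\prod_l w(z_l)$, where the $z_l$ are the eigenvalues of a matrix in $U(n)$, as the Toeplitz determinant
\[
 I_n[w]=\det T_n[w],\qquad T_n[w]=(w_{j-i})_{i,j=0}^{n-1},\qquad w(z)=\sum_{k\in\Z}w_kz^k .
\]
If a ratio of characteristic polynomials is inserted into the average, or the exponents of a semi-classical weight are shifted by integers, then $w$ is replaced by a weight of the form
\begin{equation}\label{scalarmod}
 \wt w=R_1wR_2,\qquad
 R_1=\frac{\prod_{i=1}^{K}(z-\alpha_i)}{\prod_{i=1}^{L}(z-\beta_i)},\qquad
 R_2=\frac{\prod_{i=1}^{K^*}(1-\alpha^*_i/z)}{\prod_{i=1}^{L^*}(1-\beta^*_i/z)} .
\end{equation}
One then wants to express the bi-orthogonal system of $\wt w$ through that of $w$.

We let the $w_k$ be $p\times p$ matrices from the outset. The bi-orthogonal system of degree $n$ is
\begin{equation}\label{system}
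 X_n=\begin{pmatrix}\phi_n&\xi_n\\ \chi_n&\eta_n\end{pmatrix},\qquad
 (\phi_nw)_j=0,\quad (\chi_nw)_j=-\delta_{j0}\one\quad(0\le j<n).
\end{equation}
Here $\phi_n$ is a monic matrix polynomial of degree $n$, and $\chi_n$ is a matrix polynomial of degree less than $n$. The associated functions are
\[
 \xi_n=\mathcal C[\phi_nw],\qquad \eta_n=\one+\mathcal C[\chi_nw],\qquad
 \mathcal C[f](z)=\int_\T\frac{f(\zeta)}{\zeta-z}\frac{d\zeta}{2\pi i}.
\]
For $p=1$ and $n\ge1$ the entries $\phi_n,\chi_n,\xi_n,\eta_n$ are multiples of the $\phi_n,\phi^*_{n-1},\xi_n,\xi^*_{n-1}$ of \cite{Wi}. Tildes will mark the objects belonging to $\wt w$.

Following Uvarov \cite{Uv} and Ismail and Ruedemann \cite{IR}, Witte \cite{Wi} expressed the system of (\ref{scalarmod}), up to normalisation, by bordering a determinant of order $K+K^*+L+L^*$. He allows no point masses, and assumes that both systems exist in every degree and have no vanishing reflection coefficient. His formula needs such a condition: for $w=1$ and $K^*\ge1$ the determinant has two equal columns.

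Much has been added since. Masses on the circle were treated in \cite{AMT}. On the line, Krattenthaler \cite{Kr} found the underlying identity of Hankel determinants, and Kozhan and Vaktn\"as \cite{KV} covered all rational perturbations of a quasi-definite functional, as well as multiple orthogonality. The most general construction known to us is that of Ma\~nas \cite{Ma}. It admits rational matrix factors on both sides and all masses, and also rectangular and multivariate weights, which we do not consider. It starts from an invertible block of the original moment matrix, and the orders of the resulting determinants are counted there. Such counts are upper bounds. We know of no earlier determination of the least possible order, or of the extent to which the modified system can degenerate. These are the questions answered here.

Let $R_1,R_2$ be any invertible rational $p\times p$ matrices, and let $\wt w$ be $R_1wR_2$ plus finitely many masses and derivatives of masses. The mass at $x\neq0,\infty$ is encoded by a matrix Laurent series $\mu_x$ in $z-x$, which adds $\Res_x\mu_xz^{-k-1}dz$ to $\wt w_k$. To compare $\wt w$ in degree $n$ with $w$ in degree $N$, put
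\begin{equation}\label{gx}
\begin{gathered}
 g_x=\begin{pmatrix}R_1^{-1}&R_1^{-1}\mu_x\\0&R_2\end{pmatrix}\quad(x\ne0,\infty),\\
 g_0=\diag(R_1^{-1},z^{N-n}R_2),\qquad g_\infty=\diag(z^{N-n}R_1^{-1},R_2).
\end{gathered}
\end{equation}
Let $m_{x,1}\ge\dots\ge m_{x,2p}$ be the exponents in the local Smith form of $g_x$ at $x$. They vanish for all but finitely many $x$. Define
\begin{equation}\label{lambda}
 \lambda_i=\sum_x m_{x,i},\qquad d=\sum_{i=1}^{2p}\max(\lambda_i,0).
\end{equation}

The theorem below collects the results of Sections 3--5. The Christoffel-Darboux coefficients are essentially the Taylor coefficients of $X_N(\zeta)^{-1}X_N(z)$. The indices of $T_N[w]$ are $2p$ integers whose positive parts add up to its nullity. Both are defined in Section 2.

\begin{theorem}\label{main}
Fix a rational modification and the difference $n-N$.
\begin{enumerate}
\item[(i)] Let $w$ be any weight, let $n,N\ge0$, and put $\nu=\dim\ker T_N[w]$. There is an explicit matrix $M$ of order $d+\nu$ with $\ker M\cong\ker T_n[\wt w]$. The system $\wt X_n$ exists exactly when $\det M\ne0$, and it is then given by the bordered determinants \textup{(\ref{formula})}. If $\nu=0$, the entries of $M$ are linear in the Christoffel-Darboux coefficients of degree $N$, and $I_n[\wt w]=C\,I_N[w]\det M$ with $C\neq0$ independent of $w$.
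\item[(ii)] If $\sigma,\wt\sigma$ are the indices of $T_N[w]$ and $T_n[\wt w]$, then $\wt\sigma-\sigma$ is majorised by $\lambda$. Each pair permitted by this relation occurs for all large $N$. In particular the nullity $d+\nu$ occurs, so the order in \textup{(i)} is minimal for every $\nu$.
\item[(iii)] The order $d$ remains minimal for positive definite weights. Given finitely many Christoffel-Darboux coefficients and $N$ large, no determinant of order less than $d$ with entries affine in these coefficients can equal $I_n[\wt w]/I_N[w]$, or be a denominator for $\wt\phi_n$, for all such weights.
\end{enumerate}
\end{theorem}

Some lower bound on $N$ is needed for the sharpness assertions, as $T_n[\wt w]$ has order $np$. We do not optimise it. Section 6 proves the converse: only rational modifications admit connection formulae of bounded degree.

For (\ref{scalarmod}), with non-zero parameters and no cancellation, the best choice of $N$ gives
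\begin{equation}\label{dscalar}
 d=\max(K+L^*,\,K^*+L).
\end{equation}
This is half the order in \cite{Wi} when $K=K^*$ and $L=L^*$, as for a real factor $R_1R_2$. To display the formula, take $w$ integrable, the parameters distinct and the poles off $\T$. Suppose that $E=K+L^*-K^*-L\ge0$, $N=n+K^*-L^*\ge0$ and $I_N[w]\ne0$. Let $\pi_j$ be the polynomial $z^{N+j}+(\text{terms of degree}<N)$ with $(\pi_jw)_k=0$ for $0\le k<N$. Put
\[
 (\mathbf v(x),\pi_j[x])=
 \begin{cases}\bigl((\phi_N,\chi_N)(x),\ \pi_j(x)\bigr),&x=\alpha_i,\ \alpha_i^*\text{ or }z,\\
 \bigl((\xi_N,\eta_N)(x),\ \mathcal C[\pi_jw](x)\bigr),&x=\beta_i\text{ or }\beta_i^*,\end{cases}
\]
and $k(x,y)=\det(\mathbf v(x),\mathbf v(y))/(y-x)$. Then
\begin{equation}\label{scalarformula}
 R_1(z)\,\wt\phi_n(z)=
 \det\begin{pmatrix}k(x,y)&k(x,z)\\ \pi_j[y]&\pi_j(z)\end{pmatrix}_{0\le j\le E}
 \Bigg/\det\begin{pmatrix}k(x,y)\\ \pi_j[y]\end{pmatrix}_{0\le j<E}.
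\end{equation}
The row label $x$ runs over the $\beta_i$ and $\alpha_i^*$, and the column label $y$ over the $\alpha_i$ and $\beta_i^*$. The denominator is non-zero precisely when $I_n[\wt w]\neq0$.

The construction in (i) builds on known ideas. For $\nu=0$ and diagonal $g_x$, the matrix $M$ is the characteristic matrix of a Schlesinger transformation, due to Jimbo and Miwa \cite{JM} and extended to Riemann-Hilbert problems by Bertola and Cafasso \cite{BC}. Determinants of two-point kernels like (\ref{scalarformula}) occur on the line in \cite{BS}, and ratios of $\tau$-functions are treated through modifications of vector bundles in \cite{AB}. What (i) adds is the reduction to the order (\ref{lambda}) for every modification, with no hypothesis on $w$. Our main contributions are (ii), (iii) and the converse.

\section{General Structures of Bi-orthogonal Systems}

Put $r=2p$. Vectors are rows, $\e_i$ are the unit rows, and kernels are left kernels. A \emph{weight} is any formal series $\sum_{k\in\Z}w_kz^k$ with $w_k\in\C^{p\times p}$, and $I_0[w]=1$.

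Let $S$ be a finite subset of the Riemann sphere containing $0$ and $\infty$, and let $\cR$ be the ring of rational functions with poles in $S$. At a finite $x\in S$ put $t=z-x$ and $\epsilon_x=0$; at $\infty$ put $t=1/z$ and $\epsilon_\infty=1$. Write
\[
 \cK_x=\C((t)),\qquad\cO_x=\C[[t]],\qquad\fo_x=t^{\epsilon_x}\cO_x,\qquad\psi_{x,a}=t^{\epsilon_x-a}\quad(a\ge1).
\]
Let $\Pi_x$ be the projection of $\cK_x$, along $\fo_x$, onto the span of the rational functions $\psi_{x,a}$. With $\cK=\bigoplus_x\cK_x$ and $\fo=\bigoplus_x\fo_x$, partial fractions give
\begin{equation}\label{pf}
 q=\sum_{x\in S}\Pi_xq\quad(q\in\cR),\qquad \cK=\cR\oplus\fo .
\end{equation}
For an integer vector $m$ we write $t^m=\diag(t^{m_i})$.

A \emph{datum} for $w$ is a family $F=(F_x)\in\cK^{p\times p}$ such that
\[
 w_k=\sum_{x\in S}\Res_xF_x\,z^{-k-1}dz\qquad(k\in\Z).
\]
Adding an element of $\cR^{p\times p}$ does not change $w$, so we may take $F\in\fo^{p\times p}$, and then call $F$ \emph{reduced}. In a reduced datum
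\[
 F_0=\sum_{k\ge0}w_kz^k,\qquad F_\infty=-\sum_{k<0}w_kz^k,
\]
and the other $F_x$ are arbitrary. These two series define $\mathcal C[w]$ for a formal weight. For an integrable weight we let $F_x$ be the Taylor series of $\mathcal C[w]$ at each $x\notin\T$. For a Laurent polynomial we always let $F_x$ be the expansion of $F_0$ if $|x|\le1$, and of $F_\infty$ if $|x|>1$. By Hermite interpolation, every reduced datum agrees with that of a Laurent polynomial to any prescribed order.

The splitting theorem for vector bundles on the sphere will be used in the following form.

\begin{theorem}[Birkhoff, Grothendieck \cite{Gr}]
For every family $\gamma=(\gamma_x)_{x\in S}$ with $\gamma_x\in\GL_r(\cK_x)$ there are $P\in\GL_r(\cR)$ and integers $\sigma_1\ge\dots\ge\sigma_r$ such that
\begin{equation}\label{birk}
 P\gamma_x\in\GL_r(\cO_x)\quad(x\ne\infty),\qquad z^\sigma P\gamma_\infty\in\GL_r(\cO_\infty).
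\end{equation}
\end{theorem}

We call $P$ a \emph{factor} and $\sigma$ the \emph{indices} of $\gamma$. The space
\[
 H_j(\gamma)=\{f\in\cR^r:\ f\gamma_x\in\cO_x^r\ (x\ne\infty),\ f\gamma_\infty\in z^j\cO_\infty^r\}
\]
consists of the rows $qP$ with $q$ polynomial and $\deg q_i\le\sigma_i+j$. From this, and from determinants in (\ref{birk}),
\begin{equation}\label{rank}
 \rank_{\C(z)}H_j(\gamma)=\#\{i:\sigma_i\ge-j\},\qquad \sum_i\sigma_i=\sum_x\ord_x\det\gamma_x .
\end{equation}
So the indices are unique. They are shared by all \emph{equivalent} families $(G\gamma_xV_x)$, where $G\in\GL_r(\cR)$ and $V_x\in\GL_r(\cO_x)$.

The family of $w$ in degree $n\geq0$ is $\gamma_x=u(F_x)D_{n,x}$, where
\[
 u(F)=\begin{pmatrix}\one&F\\0&\one\end{pmatrix},\qquad
 D_{n,0}=\diag(\one,z^{-n}\one),\qquad D_{n,\infty}=\diag(z^{-n}\one,\one),
\]
and $D_{n,x}=\one$ otherwise. This is an algebraic form of the Riemann-Hilbert problem of \cite{BDJ}. Adding a rational matrix to $F$ gives an equivalent family. For reduced $F$ the conditions at $x\ne0,\infty$ merely forbid poles. Hence the indices depend only on $w$ and $n$. They have sum zero, and we call them the indices of $T_n[w]$; compare the indices and essential polynomials of \cite{Ad}.

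\begin{proposition}\label{basic}
We have $H_{-1}(\gamma)\cong\ker T_n[w]$, so that
\[
 \dim\ker T_n[w]=\sum_i\max(\sigma_i,0)=\sum_i\max(-\sigma_i,0).
\]
The system \textup{(\ref{system})} exists if and only if $I_n[w]\ne0$. In that case there is a unique factor with $P\gamma_\infty=\one+O(1/z)$, and it satisfies $Pu(F)=X_n$ and $\det P=z^{np}$.
\end{proposition}

\begin{proof}
Take $F$ reduced. If $(f_1,f_2)\in H_0(\gamma)$, then $f_1,f_2$ are polynomial, $\deg f_1\le n$, and $f_1F_\infty+f_2=v+O(1/z)$ for a constant row $v$. Since $F_0-F_\infty=w$,
\begin{equation}\label{cauchy}
 f_1F_0+f_2=v+\sum_{k\ge0}(f_1w)_kz^k,\qquad f_1F_\infty+f_2=v-\sum_{k<0}(f_1w)_kz^k .
\end{equation}
Thus $H_0(\gamma)$ corresponds bijectively to the pairs $(f_1,v)$ with $\deg f_1\le n$ for which the first series is $O(z^n)$. The subspace $H_{-1}(\gamma)$ is given by $v=0$ and $\deg f_1<n$, and this is $\ker T_n[w]$.

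If $I_n[w]\ne0$ then $\sigma=0$, and $P$ is unique up to a constant left factor. After normalisation its rows give (\ref{system}), by (\ref{cauchy}). Conversely, a solution of (\ref{system}) gives a matrix $P$ with rows in $H_0(\gamma)$ and $P\gamma_\infty=\one+O(1/z)$. Then $z^{-np}\det P$ has no poles and equals $1$ at $\infty$. So $\det P=z^{np}$ and $\sigma=0$.
\end{proof}

When $I_N[w]\ne0$, let $Y_x=P\gamma_x$ be formed in degree $N$. The \emph{Christoffel-Darboux coefficients of order less than $h$} are the entries of the matrices
\begin{equation}\label{CD}
 ([t^a]Y_x^{-1})\,([t^b]Y_y),\qquad x,y\in S,\quad0\le a,b<h .
\end{equation}
They do not depend on the choice of $P$. For suitable $h$, the values and derivatives on $S$ of $\phi_N,\chi_N,\xi_N,\eta_N$ are linear in them (take $x=\infty$, $a=0$). So are the entries $k(x,y)$ and $\pi_j[y]$ of (\ref{scalarformula}). By Cramer's rule, the coefficients (\ref{CD}) are polynomials in $1/I_N[w]$ and finitely many Taylor coefficients of the reduced datum.

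\section{The Christoffel-Geronimus-Uvarov Formula}

A \emph{rational modification} consists of $R_1,R_2\in\GL_p(\cR)$ and $\mu\in\cK^{p\times p}$ with $\mu_0=\mu_\infty=0$. The set $S$ may be enlarged at will. The modified weight $\wt w$ is the one with datum
\[
 \wt F=R_1FR_2+\mu .
\]
For $f\in\cR$ and $\zeta\notin S$ we have $\sum_x\Res_xf(z)\,dz/(\zeta-z)=f(\zeta)$. Hence, if $w$ is integrable and $R_1,R_2$ have no poles on $\T$, then $\wt w$ is $R_1wR_2$ plus the masses described in Section 1. The next lemma shows that the definition covers the usual one for functionals.

\begin{lemma}\label{AB}
The weight $\wt w$ is a rational modification of $w$ if and only if $Aw=\wt wB$ for some polynomial matrices $A,B$ with $\det A\det B\not\equiv0$.
\end{lemma}

\begin{proof}
Given a modification, choose a scalar polynomial $\varrho\neq0$ such that $A=\varrho R_1$ and $B=\varrho R_2^{-1}$ are polynomial and each $\mu_xB$ is regular. Then $\wt FB=AF+\mu B$, and the last term contributes no residues.

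Conversely, let $w'$ have the datum $AFB^{-1}$. Then $(\wt w-w')B=0$, so $(\wt w-w')\det B=0$. The doubly infinite solutions of this scalar recurrence are combinations of $k^ax^{-k}$, with $x$ a non-zero root of $\det B$. These are sequences of the form $\Res_x\mu_xz^{-k-1}dz$.
\end{proof}

Let $\gamma$ be the family of $w$ in degree $N$ and $\wt\gamma$ that of $\wt w$ in degree $n$. With $G=\diag(R_1,R_2^{-1})$ we have $u(\wt F)=Gu(F)G^{-1}u(\mu)$, and so
\begin{equation}\label{gauge}
 \wt\gamma_x=G\gamma_xg_x,\qquad g_x=D_{N,x}^{-1}G^{-1}u(\mu_x)D_{n,x}.
\end{equation}
These are the matrices (\ref{gx}). Fix Smith forms
\[
 g_x=U_xt^{m_x}V_x,\qquad U_x,V_x\in\GL_r(\cO_x).
\]
They depend only on the modification and on $n-N$. Since $\sum_x\ord_x\det g_x=0$, we have $\sum_i\lambda_i=0$.

The saving in the order comes from a scalar factor. Choose $1\le i_0<r$ with $\lambda_{i_0}\ge0\ge\lambda_{i_0+1}$. By (\ref{lambda}) there are integers $c_x$ with
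\[
 m_{x,i_0}\ge c_x\ge m_{x,i_0+1},\qquad\sum_xc_x=0 .
\]
Put $\ell_{x,i}=m_{x,i}-c_x$ and $s(z)=\prod_{x\ne\infty}(z-x)^{c_x}$. Then $\ell_{x,i}\ge0$ for $i\le i_0$ and $\ell_{x,i}\le0$ for $i>i_0$, whence
\begin{equation}\label{count}
 \sum_{x,i}\max(\ell_{x,i},0)=\sum_{x,i}\max(-\ell_{x,i},0)=d .
\end{equation}
Also $t^{c_x}/s$ is a unit of $\cO_x$, with value $1$ at $x$ when $x=\infty$.

Let $P$ be any factor of $\gamma$, with indices $\sigma$, and put
\[
 X=Pu(F),\qquad Z_x=P\gamma_xU_x .
\]
If $I_N[w]\neq0$ one may take $X=X_N$. Otherwise $X$ replaces the missing system. In both cases it can be chosen independently of the modification.

On pairs $\omega=(q,y)\in\cR^r\times\cK^r$ define the functionals
\begin{equation}\label{cols}
\begin{aligned}
 \cL_{(x,j,b)}(\omega)&=[t^{\epsilon_x+b-1}]\bigl((q-y_x)Z_x\bigr)_j,&&1\le b\le-\ell_{x,j},\\
 \cL_{(j,b)}(\omega)&=[z^{-b}](q-y_\infty)_j,&&1\le b\le-\sigma_j,
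\end{aligned}
\end{equation}
the second expansion being taken at $\infty$. Collect them in a row $\cL(\omega)$. For $y_x\in\cK_x^r$, let $\langle y_x\rangle$ be the pair $(\Pi_xy_x,y)$ in which the other components of $y$ are zero. Define pairs $\omega_\bi=(q_\bi,y_\bi)$ by
\begin{equation}\label{rows}
\begin{aligned}
 \omega_{(x,i,a)}&=\langle\psi_{x,a}\e_iZ_x^{-1}\rangle,&&1\le a\le\ell_{x,i},\\
 \omega_{(i,a)}&=(z^{a-1}\e_i,0),&&1\le a\le\sigma_i .
\end{aligned}
\end{equation}
Let $M$ be the matrix with rows $\cL(\omega_\bi)$, and $\mathbf q$ the matrix with rows $q_\bi$. By (\ref{count}) and Proposition \ref{basic}, $M$ is square of order $d+\nu$. The borders are supplied by
\[
 \omega^{(i)}=(q^{(i)},y^{(i)})=\langle\e_iV_\infty(\infty)^{-1}t^{-\ell_\infty}Z_\infty^{-1}\rangle,\qquad1\le i\le r .
\]

If $\nu=0$, then $Z_x=Y_xU_x$. The entries of $M$ are then linear combinations of the Christoffel-Darboux coefficients of order less than
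\[
 h_0=\max\bigl(1,\,2\max_{x,i}|\ell_{x,i}|\bigr),
\]
with coefficients independent of $w$.

The next lemma uses only that $Z_x$, for finite $x$, and $z^\sigma Z_\infty$ are invertible power series.

\begin{lemma}\label{solve}
Let $y^0\in\cK^r$, $q^0=\sum_x\Pi_xy^0_x$ and $\omega^0=(q^0,y^0)$. The map $v\mapsto q^0+v\mathbf q$ is a bijection from the solutions of $vM+\cL(\omega^0)=0$ to the solutions $q\in\cR^r$ of
\begin{equation}\label{local}
 (q-y_x^0)Z_xt^{\ell_x}\in\fo_x^r\qquad(x\in S).
\end{equation}
\end{lemma}

\begin{proof}
Condition (\ref{local}) allows the $i$-th component of $(q-y^0_x)Z_x$ a principal part $\sum_{a\le\ell_{x,i}}v_{(x,i,a)}\psi_{x,a}$, whose coefficients are determined by $q$. Put $y=y^0+\sum v_{(x,i,a)}y_{(x,i,a)}$. Then (\ref{local}) says that $(q-y_x)Z_x\in\fo_x^r$ for all $x$, and that all the $\cL_{(x,j,b)}(q,y)$ vanish.

At a finite $x$ the first requirement means $\Pi_xq=\Pi_xy_x$. At $\infty$ it means $(q-y_\infty)_i=O(z^{\sigma_i-1})$ for each $i$. That is, $\Pi_\infty(q-y_\infty)=\sum v_{(i,a)}z^{a-1}\e_i$ for unique scalars $v_{(i,a)}$, and all the $\cL_{(j,b)}(q,y)$ vanish. By (\ref{pf}) these conditions together amount to $(q,y)=\omega^0+\sum v_\bi\omega_\bi$ and $\cL(q,y)=0$.
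\end{proof}

\begin{theorem}\label{CGU}
For every weight, every rational modification and all $n,N\ge0$, we have $\ker M\cong\ker T_n[\wt w]$. If $\det M\ne0$, then $s\wt X_nG=QX$ for a rational matrix $Q$, and
\begin{equation}\label{formula}
 \bigl(s\wt X_nG\bigr)_{ij}=\frac1{\det M}
 \det\begin{pmatrix}M&\mathbf qX\e_j^{\mathsf T}\\ \cL(\omega^{(i)})&q^{(i)}X\e_j^{\mathsf T}\end{pmatrix},
 \qquad1\le i,j\le r.
\end{equation}
For $j\le p$ this is an identity of rational functions. For $j>p$ it holds at every $x$ with $\mu_x=0$, in particular at $0$ and $\infty$.
\end{theorem}

\begin{proof}
The substitution $q=s\wt fGP^{-1}$ is a bijection of $\cR^r$, and by (\ref{gauge})
\[
 \wt f\,\wt\gamma_x=qZ_xt^{\ell_x}V_x\,(t^{c_x}/s).
\]
So $\wt f\in H_{-1}(\wt\gamma)$ exactly when $q$ solves (\ref{local}) with $y^0=0$. Lemma \ref{solve} and Proposition \ref{basic} give the isomorphism of kernels.

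Likewise $\wt f$ is the $i$-th row of the normalised factor $\wt P$ exactly when $q$ solves (\ref{local}) with $y^0=y^{(i)}$. Hence $Q=s\wt PGP^{-1}$ has the rows $q^{(i)}-\cL(\omega^{(i)})M^{-1}\mathbf q$. Finally $s\wt Pu(\wt F)=QXG^{-1}u(\mu)$, and (\ref{formula}) is the Schur complement formula for the entries of $QX$.
\end{proof}

\begin{proposition}\label{tau}
There is a constant $C\neq0$, independent of $w$ and its datum, such that $I_n[\wt w]=C\,I_N[w]\det M$ whenever $I_N[w]\ne0$.
\end{proposition}

\begin{proof}
Take $F$ reduced, and write $\doteq$ for equality up to a non-zero factor independent of $F$. A lattice will be a direct sum over $x\in S$ of free $\cO_x$-submodules of full rank. Put
\[
 \Lambda_N=\fo^rD_N^{-1}=\Lambda^1\oplus\Lambda^2\subset\cK^p\oplus\cK^p .
\]
By (\ref{pf}), $\cR^p+\Lambda^1=\cK^p$, and $\cR^p\cap\Lambda^1$ is the space $\mathcal P$ of polynomial rows of degree less than $N$. Also $\cR^p\cap\Lambda^2=0$, and the rows $\sum_x\Res_xy_xz^{-j-1}dz$, $0\le j<N$, are coordinates on $\cK^p/(\cR^p+\Lambda^2)$.

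Call a lattice $\Omega=\Omega^1\oplus\Omega^2$ adapted to $(F,N)$ if
\[
 \Omega\supset\Lambda_N,\qquad\Omega^1F\subset\Omega^2,\qquad\cR^p+\Omega^2=\cK^p .
\]
Consider then $\delta:\cR^r\cap\Omega\to\Omega/\Lambda_N$, $f\mapsto fu(F)$, and put $W=\cR^p\cap\Omega^2$. The map $\delta$ carries the filtration $W\subset W\oplus\mathcal P\subset\cR^r\cap\Omega$ into $(W+\Lambda^2)/\Lambda^2\subset\Omega^2/\Lambda^2\subset\Omega/\Lambda_N$. On the first and last quotients it induces isomorphisms independent of $F$. On the middle one it is the map
\[
 \mathcal P\to\Omega^2/(W+\Lambda^2)\cong\cK^p/(\cR^p+\Lambda^2),\qquad f_1\mapsto f_1F,
\]
whose matrix is $T_N[w]$. So $\det\delta\doteq I_N[w]$ in fixed bases.

Let $\Lambda'=\{y:s^{-1}yD_Ng\in\fo^r\}$. Choose $\Omega^1$ large and then $\Omega^2$ sufficiently large. We can arrange, for all reduced $F$ at once, that $\Omega$ contains $\Lambda'$ and is adapted to $(F,N)$, while $s^{-1}\Omega G^{-1}$ is stable under $u(\mu)$ and adapted to $(\wt F,n)$. Let $\delta':\cR^r\cap\Omega\to\Omega/\Lambda'$ be $f\mapsto fu(F)$. The fixed map $y\mapsto s^{-1}yG^{-1}u(\mu)$ takes $\Lambda'$ to $\Lambda_n$, and takes $fu(F)$ to $(s^{-1}fG^{-1})u(\wt F)$. The preceding paragraph therefore gives $\det\delta'\doteq I_n[\wt w]$.

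Put $\Sigma=\Lambda_N+\Lambda'$. The map $\delta'\circ\delta^{-1}$ induces the identity on $\Omega/\Sigma$. In the coordinates $y\mapsto yD_NU$, the lattices $\Lambda_N,\Lambda'$ become $\fo^r$ and $\fo^rt^{-\ell}$, and $q_\bi Pu(F)$ becomes $q_\bi Z$. Thus $\delta$ sends the rows $q_\bi P$ to the monomial basis $\psi_{x,a}\e_i$ of $\Sigma/\Lambda_N$. The map $\delta'$ sends them to the rows of $M$, written in the monomial basis of $\Sigma/\Lambda'$. Hence $\det\delta'\doteq\det\delta\,\det M$.
\end{proof}

\begin{corollary}
Let $p=1$ and $o_x=\ord_x(R_1R_2)$. Then
\begin{equation}\label{2d}
 2d=|o_0+N-n|+|o_\infty+N-n|+\sum_{x\ne0,\infty}\bigl(o_x-2\min(0,o_x,\ord_x\mu_x)\bigr).
\end{equation}
Moreover \textup{(\ref{dscalar})} and \textup{(\ref{scalarformula})} hold.
\end{corollary}

\begin{proof}
We have $2d=\sum_x(m_{x,1}-m_{x,2})$. Here $m_{x,2}$ is the least order of an entry of $g_x$, and $m_{x,1}+m_{x,2}=\ord_x\det g_x$. This gives (\ref{2d}). For (\ref{scalarmod}) its right side is
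\[
 |N-n-K^*+L^*|+|N-n-K+L|+K+K^*+L+L^* .
\]
This is least when $N-n$ lies between $K-L$ and $K^*-L^*$, which gives (\ref{dscalar}).

In the situation of (\ref{scalarformula}) the $g_x$ are diagonal. Their orders are $(1,0)$ at $\beta_i$, $(0,1)$ at $\alpha^*_i$, $(-1,0)$ at $\alpha_i$, $(0,-1)$ at $\beta_i^*$, $(0,0)$ at $0$ and $(E,0)$ at $\infty$. We may take $X=X_N$, $s=1$, permutation matrices for the $U_x$, and $U_\infty=V_\infty(\infty)=\one$.

The functionals (\ref{cols}) evaluate the first component of $qX$ at the $\alpha_i$ and the second at the $\beta_i^*$. For finite $x$, (\ref{rows}) gives the row $k(x,\cdot)$ multiplied by $\pm x^{-N}$, a factor which cancels in (\ref{formula}). If $q=\Pi_\infty(z^j\e_1Y_\infty^{-1})$, then $qY_\infty=z^j\e_1+O(1/z)$ and $qY_0$ is regular. As in (\ref{cauchy}), it follows that $qX=(\pi_j,\mathcal C[\pi_jw])$. The values $j<E$ give the remaining rows of $M$, and $j=E$ gives $q^{(1)}$.
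\end{proof}

\begin{remark}
For the semi-classical weight $\prod_j(z-z_j)^{\rho_j}$ with $z_0=0$, the monodromy exponents in \cite{Wi} are $\theta_0=n-\rho_0$, $\theta_j=-\rho_j$ and $\theta_\infty=n+\sum\rho_j$. Under integer shifts of $n$ and the $\rho_j$, (\ref{2d}) becomes $d=\frac12\sum|\Delta\theta_j|$, summed over all the exponents. Formula (\ref{formula}) performs such a Schlesinger transformation in one step, and needs only that the final $\tau$-function be non-zero.
\end{remark}

\section{The Degenerations of the Modified System}

The sharpness results rest on the fact that, in large degree, the jets of the $Y_x$ are constrained only by their determinants.

\begin{lemma}\label{realise}
Let $h\ge1$ and $N\ge16p^2h|S|$. Let $W_x\in\GL_r(\cO_x)$ satisfy $\det W_x\equiv z^{Np}\det D_{N,x}\bmod t^h$ for $x\in S$. Then there are a Laurent polynomial $w$ with $I_N[w]\ne0$ and a factor $P$ of its family such that $P\gamma_x\equiv W_x\bmod t^h$ for all $x\in S$.
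\end{lemma}

\begin{proof}
Choose $z_*\in\C\setminus S$ and put $v=1/(z-z_*)$. The algebra $\mathcal A=\prod_x\cO_x/t^h\cO_x$ is generated by $v$. The algebraic group $\Gamma=\SL_r(\mathcal A)$ is connected, of dimension $\kappa=(r^2-1)h|S|$. For a $p\times p$ matrix polynomial $a$ of degree at most one in $v$, put
\[
 J(a)=\begin{pmatrix}a&\one\\-\one&0\end{pmatrix},\qquad\text{so that}\qquad
 J(a)J(b)=-\begin{pmatrix}\one&-a\\0&\one\end{pmatrix}\begin{pmatrix}\one&0\\b&\one\end{pmatrix}.
\]

We first show, by a standard argument \cite[\S7]{Hu}, that every element of $\Gamma$ is a product $J(a_N)\cdots J(a_1)$ in which the coefficient of $v$ in each $a_j$ is invertible. The set $\mathcal X$ of all $-J(a)J(b)$ is irreducible and contains $\one$. The Zariski closures of its powers increase, and stabilise by the $\kappa$-th power at a closed submonoid, which is a subgroup. Its Lie algebra contains the off-diagonal blocks of degree at most one in $v$. These generate $\mathfrak{sl}_r$, then $v\,\mathfrak{sl}_r$, and then $\mathfrak{sl}_r(\mathcal A)$. So $\mathcal X^\kappa$ is dense in $\Gamma$.

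Consequently the products of any fixed number $j\ge2\kappa$ of admissible factors form a dense constructible set, which contains a dense open set. The product of two dense open subsets of $\Gamma$ is $\Gamma$. Since $N\ge4\kappa$, the assertion follows.

Put $\Delta=\diag(v^{-N}\one,(zv)^N\one)$. Each $\Delta D_{N,x}$ lies in $\GL_r(\cO_x)$ and has determinant $z^{Np}\det D_{N,x}$. We can therefore choose an admissible product with
\[
 H=J(a_N)\cdots J(a_1)\equiv W_x(\Delta D_{N,x})^{-1}\bmod t^h\qquad(x\in S).
\]
Its block rows are $(A_N,B_N)$ and $(-A_{N-1},-B_{N-1})$. Here $A_j$ and $B_j$ both obey the recurrence $A_j=a_jA_{j-1}-A_{j-2}$, with $A_0=-B_{-1}=\one$ and $A_{-1}=B_0=0$. So $A_j$ has degree $j$ in $v$ with invertible leading coefficient, and $\deg B_j<j$. The Schur complements $C_j=A_{j-1}A_j^{-1}B_j-B_{j-1}$ satisfy $C_0=\one$ and $C_j=A_{j-1}A_j^{-1}C_{j-1}$. Hence $\Theta_*=-A_N^{-1}B_N$ is holomorphic at $z_*$, and
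\[
 Hu(\Theta_*)\Delta=\begin{pmatrix}v^{-N}A_N&0\\-v^{-N}A_{N-1}&(zv)^NC_N\end{pmatrix}
\]
is holomorphic and invertible there.

Let $\Theta$ be the matrix Laurent polynomial in the powers $z^{-N},\dots,z^{N-1}$ with $\Theta-\Theta_*=O((z-z_*)^{2N})$. Put
\[
 P=Hu(\Theta)\Delta,\qquad F=-z^Nv^{2N}\Theta .
\]
Then $P$ is holomorphic and invertible at $z_*$, and so on all of $\C\setminus\{0\}$. The rational matrix $F$ has no pole except at $z_*$ and vanishes at $\infty$. Its expansions on $S$ thus form a reduced datum. From $\Delta u(F)=u(-\Theta)\Delta$ we obtain $P\gamma_x=H\Delta D_{N,x}\equiv W_x\bmod t^h$. This congruence survives when $F$ is replaced by the datum of a Laurent polynomial agreeing with it modulo $t^{N+h}$. It implies $\sigma=0$, so $I_N[w]\ne0$.
\end{proof}

For non-increasing $\lambda$, write $\delta\prec\lambda$ if any $j$ entries of $\delta$ have sum at most $\lambda_1+\dots+\lambda_j$, with equality when all entries are taken. At a single point the first part of the next lemma is known from the theory of integral matrices \cite{Sa}. Its proof follows the familiar induction for the Schur-Horn theorem.

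\begin{lemma}\label{triangular}
\textup{(a)} Let $m_x\in\Z^r$ be non-increasing, and let $\delta\in\Z^r$ satisfy $\delta\prec\lambda=\sum_xm_x$. There are lower triangular $\tau_x\in\GL_r(\cK_x)$ with Smith exponents $m_x$ and $\sum_x\ord_x(\tau_x)_{ii}=\delta_i$.

\textup{(b)} If $(\tau_x)$ is a lower triangular family and $\rho_i=\sum_x\ord_x(\tau_x)_{ii}$ is non-increasing, then its indices are $\rho$.
\end{lemma}

\begin{proof}
(a) We use induction on $r$, which need not be even here. The case $r=1$ is trivial. Choose $j$ with $\lambda_j\ge\delta_1\ge\lambda_{j+1}$, and integers $a_x\in[m_{x,j+1},m_{x,j}]$ with sum $\delta_1$. Put $b_x=m_{x,j}+m_{x,j+1}-a_x$. The matrix
\[
 \begin{pmatrix}t^{a_x}&0\\t^{m_{x,j+1}}&t^{b_x}\end{pmatrix}
\]
has Smith exponents $m_{x,j},m_{x,j+1}$. Let $m'_x$ be $m_x$ with these two entries replaced by $b_x$; it is non-increasing. Then $t^{m_x}$ has the same Smith form as a block lower triangular matrix with diagonal blocks $t^{a_x}$ and $t^{m_x'}$.

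The first $k$ entries of $\lambda'=\sum m'_x$ add up to $\lambda_1+\dots+\lambda_k$ if $k<j$, and to $\lambda_1+\dots+\lambda_{k+1}-\delta_1$ otherwise. So $(\delta_2,\dots,\delta_r)\prec\lambda'$, and the induction hypothesis applies to the blocks $t^{m'_x}$.

(b) Let $f_i$ be the last non-zero component of some $f\in H_j(\tau)$. Then $(f\tau_x)_i=f_i(\tau_x)_{ii}$. Adding the orders over $S$ and using $\sum_{x\in S}\ord_xf_i\le0$, we get $\rho_i\ge-j$. Hence $\rank H_j(\tau)\le\#\{i:\rho_i\ge-j\}$ for all $j$. By (\ref{rank}), $\sigma_i\le\rho_i$ for all $i$ and $\sum\sigma_i=\sum\rho_i$.
\end{proof}

\begin{theorem}\label{major}
Fix a rational modification and $n-N$. For every weight, the indices $\sigma$ of $T_N[w]$ and $\wt\sigma$ of $T_n[\wt w]$ satisfy
\begin{equation}\label{maj}
 \wt\sigma-\sigma\prec\lambda .
\end{equation}
Conversely, let $\sigma,\wt\sigma\in\Z^r$ be non-increasing, have sum zero and satisfy \textup{(\ref{maj})}. Then for every sufficiently large $N$ they are the indices of $T_N[w]$ and $T_n[\wt w]$ for some Laurent polynomial $w$.
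\end{theorem}

\begin{proof}
Multiplying one member of a family by $t$ raises every index by $1$. Suppose instead that only its first $k$ columns are multiplied by $t$. Each new space $H_j$ lies between the old one and the one for the full multiplication. By (\ref{rank}), exactly $k$ indices rise by $1$ and the others are unchanged.

Now $\wt\gamma$ is equivalent to $(\gamma_xU_xt^{m_x})$. This arises from $(\gamma_xU_x)$ by scalar factors of total order $\lambda_r$, together with $\lambda_k-\lambda_{k+1}$ steps of the above kind for each $k<r$. So any $j$ entries of $\wt\sigma-\sigma$ have sum at most
\[
 j\lambda_r+\sum_{k<r}(\lambda_k-\lambda_{k+1})\min(j,k)=\lambda_1+\dots+\lambda_j,
\]
with equality for $j=r$.

For the converse, adjoin a new point $x_0$ to $S$ and put $g_{x_0}=u(t^{-a}\one)$, where $a\ge\max|\sigma_i|$. Its Smith exponents are $a$ and $-a$, each taken $p$ times, and they majorise $\sigma$. Apply Lemma \ref{triangular}(a) at $x_0$ with $\delta=\sigma$, and on $S$ with $\delta=\wt\sigma-\sigma$. We obtain lower triangular matrices
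\[
 \tau_x=W_xg_xW'_x,\qquad W_x,W'_x\in\GL_r(\cO_x),\qquad x\in S\cup\{x_0\}.
\]
Choose $h$, independently of $N$, so that $\tau_x^{-1}(\one+O(t^h))\tau_x$ always lies in $\GL_r(\cO_x)$. Moving a scalar unit from $W'_x$ to $W_x$ gives $W_x$ the determinant required in Lemma \ref{realise}. For large $N$ that lemma supplies a datum $F^0$, with family $\gamma^0$ and factor $P$, such that
\[
 P\gamma^0_x\in\GL_r(\cO_x),\qquad P\gamma_x^0g_x\in\tau_x\GL_r(\cO_x).
\]

Obtain $F$ from $F^0$ by adding $t^{-a}\one$ at $x_0$ only. The family of $F$ is equivalent to the one which equals $\tau_{x_0}$ at $x_0$ and $\one$ elsewhere. By (\ref{gauge}), the family of $\wt F$ is equivalent to $(\tau_x)_{x\in S\cup\{x_0\}}$. By Lemma \ref{triangular}(b) their indices are $\sigma$ and $\wt\sigma$.

Finally reduce $F$, which changes neither $w$ nor $\wt w$. Then replace it by the datum of a Laurent polynomial agreeing with it to high order. This multiplies $\gamma_x$ and $\wt\gamma_x$ on the right by elements of $\GL_r(\cO_x)$. The point $x_0$ now contributes no residue and can be discarded.
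\end{proof}

\begin{corollary}\label{nullity}
For each $\nu\ge0$ and all large $N$,
\[
 \max\{\dim\ker T_n[\wt w]:\ \dim\ker T_N[w]=\nu\}=d+\nu .
\]
If $p=1$, a pair of nullities $\nu,\wt\nu$ occurs for large $N$ if and only if $|\wt\nu-\nu|\le d$.
\end{corollary}

\begin{proof}
The upper bound follows from Theorem \ref{CGU}. It is attained for $\sigma=(\nu,0,\dots,0,-\nu)$ and $\wt\sigma=\sigma+\lambda$. If $p=1$, then $\sigma=(\nu,-\nu)$, $\wt\sigma=(\wt\nu,-\wt\nu)$ and $\lambda=(d,-d)$.
\end{proof}

\begin{remark}
For abstract families with $\sigma=0$, (\ref{maj}) is a relation of the kind found in Rosenbrock's theorem \cite{Ro}. Theorem \ref{major} shows that the Toeplitz structure imposes no further restriction, even though the modification is prescribed.
\end{remark}

\section{The Minimal Order}

Corollary \ref{nullity} rules out a smaller matrix with the right kernel. A smaller determinant might still give the right polynomials whenever these exist. We now exclude this too. In this section $S$ is any finite set large enough for the modification, and
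\[
 h\ge h_0,\qquad N\ge16p^2h|S|,\qquad n\ge0 .
\]

\begin{theorem}\label{degree}
Let $\Psi$ be a polynomial of degree less than $d$ in the Christoffel-Darboux coefficients of order less than $h$. Suppose that $\Psi$ vanishes for every Laurent polynomial $w$ with $I_N[w]\ne0$ and $I_n[\wt w]=0$. Then $\Psi$ vanishes for every $w$ with $I_N[w]\ne0$.
\end{theorem}

\begin{proof}
We may assume $d\ge1$. Let $\mathcal G$ be the variety of families $(Z_x\bmod t^h)$ with
\[
 \det Z_x\equiv z^{Np}\det D_{N,x}\det U_x\bmod t^h .
\]
It is a coset of $\Gamma$, hence irreducible. Through $Y_x=Z_xU_x^{-1}$, both $\Psi$ and $\det M$ are regular functions on $\mathcal G$. Every weight with $I_N[w]\ne0$ gives a point of $\mathcal G$. By Lemma \ref{realise}, every point comes from a Laurent polynomial and one of its factors. So Theorem \ref{CGU} shows that $\Psi$ vanishes wherever $\det M$ does.

Let $\mathfrak n$ be the space of families $(B_x\bmod t^h)$ of matrices supported in the positions $(i,j)$ with $i\le i_0<j$. The product of two such matrices is zero. For $(Z,B)\in\mathcal G\times\mathfrak n$ consider the line $Z(\theta)=(\one+\theta B)Z$ in $\mathcal G$. With independent local variables at $x$ and $y$,
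\[
 Z_x(\theta)^{-1}Z_y(\theta)=Z_x^{-1}\bigl(\one+\theta(B_y-B_x)\bigr)Z_y .
\]
All the Christoffel-Darboux coefficients are therefore affine in $\theta$. On the line, $\det M$ has degree at most $d$ and $\Psi$ has degree less than $d$. If $\det M$ has exactly $d$ distinct zeros there, then $\Psi(Z)=0$. This condition on $(Z,B)$ is Zariski open, so it suffices to find one line which satisfies it.

Choose distinct numbers $\theta_1,\dots,\theta_d$ and points $\zeta_l\in\C\setminus S$. Let $\mathbf a_l$ be rows supported in $i\le i_0$, and $\mathbf b_l$ rows supported in $j>i_0$. Put
\[
 B^\theta(z)=\sum_{l=1}^d(\theta-\theta_l)\frac{\mathbf a_l^{\mathsf T}\mathbf b_l}{z-\zeta_l},\qquad
 Z_x(\theta)=(\one+B^\theta)\Delta_x,
\]
where $\Delta_x\in\GL_r(\cO_x)$ is diagonal with the required determinant. This is a line of the above type. By Lemma \ref{solve}, $\det M=0$ exactly when (\ref{local}) with $y^0=0$ has a non-zero solution. That condition does not involve the $\Delta_x$, so we may locate the zeros with $\Delta_x=\one$.

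Then $q_{(x,i,a)}=\psi_{x,a}\e_i-\Pi_x(\psi_{x,a}\e_iB^\theta)$. For $j>i_0$, partial fractions give
\[
 \bigl(q_{(x,i,a)}(\one+B^\theta)\bigr)_j=\psi_{x,a}B^\theta_{ij}-\Pi_x(\psi_{x,a}B^\theta_{ij})
 =\sum_l(\theta-\theta_l)\frac{\psi_{x,a}(\zeta_l)\,\mathbf a_{l,i}\mathbf b_{l,j}}{z-\zeta_l}.
\]
At $y\in S$, the coefficient of $t^{\epsilon_y+b-1}$ in $1/(z-\zeta)$ is $\pm\psi_{y,b}(\zeta)$, the sign depending only on $y$. So, up to the signs of its columns,
\[
 M=\bigl(\psi_{x,a}(\zeta_l)\mathbf a_{l,i}\bigr)_{(x,i,a),\,l}\ \diag(\theta-\theta_l)\
 \bigl(\psi_{y,b}(\zeta_l)\mathbf b_{l,j}\bigr)_{l,\,(y,j,b)} .
\]
The functions $\psi_{x,a}$ are linearly independent. Hence the possible columns of the first factor span $\C^d$, as do the possible rows of the last. Both factors are thus invertible for generic $\zeta_l,\mathbf a_l,\mathbf b_l$, and the zeros of $\det M$ are then exactly $\theta_1,\dots,\theta_d$.
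\end{proof}

\begin{corollary}\label{minimal}
Let $\Psi$ be a determinant of order $d'$ whose entries are affine functions of the Christoffel-Darboux coefficients of order less than $h$. Assume that $\Psi$ is not identically zero as a function of the weight. Suppose that one of the following holds for all positive definite Laurent polynomials $w$ with $I_n[\wt w]\ne0$:
\begin{enumerate}
\item[(a)] $I_n[\wt w]=I_N[w]\,\Psi$;
\item[(b)] $\Psi\,\wt\phi_n(0)=\Psi'$, where the entries of $\Psi'$ are fixed polynomials in $1/I_N[w]$ and finitely many Taylor coefficients of $F$.
\end{enumerate}
Then $d'\ge d$.
\end{corollary}

\begin{proof}
Work in the space $\mathcal W_m$ of Laurent polynomials with powers $|k|\le m$. The map $F\mapsto\wt F$ is a bijection on data modulo $\cR^{p\times p}$, and finitely many $\wt w_k$ depend on only finitely many coefficients of $F$. So the affine map $w\mapsto(\wt w_k)_{|k|\le n}$ is surjective for large $m$. In particular $I_n[\wt w]$ is not identically zero.

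The positive definite weights form an open subset of a real form of $\mathcal W_m$, and are Zariski dense. Thus (a) or (b) is an identity of rational functions on $\mathcal W_m$ for all large $m$. In case (a), Theorem \ref{degree} applies at once.

In case (b), Cramer's rule in (\ref{system}) gives $\det\wt\phi_n(0)=\pm I_n[z\wt w]/I_n[\wt w]$. These two determinants are coprime polynomials in the entries of the $\wt w_k$. Indeed, a common factor $f$ is homogeneous for the degree, and also for the grading that gives $\wt w_k$ the grade $k$. It is non-zero at $\wt w=\one$, so its grade is $0$. It is non-zero at $\wt w=z^{-1}\one$, so its grade is $-\deg f$. Hence $f$ is constant.

Coprimality survives a surjective affine substitution. By (b), $\Psi^pI_n[z\wt w]/I_n[\wt w]$ is regular where $I_N[w]\ne0$. So $\Psi$ vanishes there whenever $I_n[\wt w]$ does, and Theorem \ref{degree} applies again.
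\end{proof}

This completes the proof of Theorem \ref{main}.

\section{The Inverse Problem}

Inverse results for orthogonal families linked, in every degree, by a linear relation with coefficients independent of $z$ are given in \cite{PR} for the line and in \cite{MPS,Su} for the circle. Here the weights may be matrices, the coefficients may be polynomials, and the relation is needed only along a subsequence.

\begin{theorem}
Fix $n-N$, and suppose that $I_N[w]\,I_n[\wt w]\ne0$ for all $n$ in an infinite set $\mathcal N$. The following are equivalent.
\begin{enumerate}
\item[(a)] The weight $\wt w$ is a rational modification of $w$.
\item[(b)] There is an $h$ such that for every $n\in\mathcal N$
\begin{equation}\label{connect}
 \begin{pmatrix}\wt\phi_n\\ \wt\chi_n\end{pmatrix}A_n=Q_n\begin{pmatrix}\phi_N\\ \chi_N\end{pmatrix}
\end{equation}
with polynomial matrices $A_n,Q_n$ of degree at most $h$ and $\det A_n\not\equiv0$.
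\item[(c)] There is an $h$ such that this holds for infinitely many $n\in\mathcal N$.
\end{enumerate}
\end{theorem}

\begin{proof}
When $\nu=0$, the matrix $Q$ of Theorem \ref{CGU} has its poles in $S$, of orders at most $\max|\ell_{x,i}|$. Clearing denominators in the first block column of $s\wt X_nG=QX_N$ shows that (a) implies (b). Clearly (b) implies (c).

Assume (c). Take $S=\{0,\infty\}$, the reduced data $F,\wt F$ of the two weights, and the normalised factors $P,\wt P$. Their first block columns are the columns in (\ref{connect}). Hence
\[
 \wt P^{-1}Q_nP=\begin{pmatrix}A_n&C_n\\0&B_n\end{pmatrix}
\]
with Laurent polynomial matrices $B_n,C_n$. It follows that
\[
 \wt Y_x^{-1}Q_nY_x=D_{n,x}^{-1}\begin{pmatrix}A_n&E_x\\0&B_n\end{pmatrix}D_{N,x},\qquad
 E_x=A_nF_x+C_n-\wt F_xB_n .
\]
The left side is regular at $0$ and is $O(z^h)$ at $\infty$. So $B_n$ contains only the powers $z^{N-n},\dots,z^h$, while $E_0=O(z^N)$ and $E_\infty=O(z^{h-n})$. Since $E_0-E_\infty=A_nw-\wt wB_n$,
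\begin{equation}\label{window}
 (A_nw-\wt wB_n)_k=0\qquad(h-n<k<N).
\end{equation}
The pairs $(A_n,B_n)$ lie in a fixed finite-dimensional space. The subspaces defined by (\ref{window}) decrease with $n$, and so they stabilise. For some large $n$, therefore, $A_nw=\wt wB_n$ exactly.

Suppose that $\det B_n\equiv0$. Then $B_nf=0$ for a non-zero polynomial column $f$, so $A_nwf=0$, and hence $w\,(f\det A_n)=0$. The coefficients of $f\det A_n$, in reverse order and padded by zeros, give a right null vector of $T_j[w]$ for all large $j$. This contradicts the hypothesis on $\mathcal N$. Thus $\det B_n\not\equiv0$, and Lemma \ref{AB} gives (a) after multiplication by a power of $z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ad} V.~M. Adukov, \emph{Generalized inversion of block Toeplitz matrices}, Linear Algebra Appl. \textbf{274} (1998), 85--124.

\bibitem{AB} D.~Arinkin and A.~Borodin, \emph{Tau-function of discrete isomonodromy transformations and probability}, arXiv:0706.3073.

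\bibitem{AMT} G.~Ariznabarreta, M.~Ma\~nas and A.~Toledano, \emph{CMV biorthogonal Laurent polynomials. II: Christoffel formulas for Geronimus-Uvarov perturbations}, arXiv:1611.03547.

\bibitem{BDJ} J.~Baik, P.~Deift and K.~Johansson, \emph{On the distribution of the length of the longest increasing subsequence of random permutations}, J. Amer. Math. Soc. \textbf{12} (1999), 1119--1178.

\bibitem{BC} M.~Bertola and M.~Cafasso, \emph{Darboux transformations and random point processes}, arXiv:1401.4752.

\bibitem{BS} A.~Borodin and E.~Strahov, \emph{Averages of characteristic polynomials in random matrix theory}, Comm. Pure Appl. Math. \textbf{59} (2006), 161--253.

\bibitem{Gr} A.~Grothendieck, \emph{Sur la classification des fibr\'es holomorphes sur la sph\`ere de Riemann}, Amer. J. Math. \textbf{79} (1957), 121--138.

\bibitem{Hu} J.~E. Humphreys, \emph{Linear Algebraic Groups}, Springer, 1975.

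\bibitem{IR} M.~E.~H. Ismail and R.~W. Ruedemann, \emph{Relation between polynomials orthogonal on the unit circle with respect to different weights}, J. Approx. Theory \textbf{71} (1992), 39--60.

\bibitem{JM} M.~Jimbo and T.~Miwa, \emph{Monodromy preserving deformation of linear ordinary differential equations with rational coefficients. II}, Physica D \textbf{2} (1981), 407--448.

\bibitem{KV} R.~Kozhan and M.~Vaktn\"as, \emph{Determinantal formulas for rational perturbations of multiple orthogonality measures}, arXiv:2407.13961.

\bibitem{Kr} C.~Krattenthaler, \emph{A determinant identity for moments of orthogonal polynomials that implies Uvarov's formula for the orthogonal polynomials of rationally related densities}, arXiv:2103.03969.

\bibitem{Ma} M.~Ma\~nas, \emph{Bilateral Christoffel-Geronimus-Uvarov formulas for mixed-type orthogonality on algebraic supports}, arXiv:2611.00457.

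\bibitem{MPS} F.~Marcell\'an, F.~Peherstorfer and R.~Steinbauer, \emph{Orthogonality properties of linear combinations of orthogonal polynomials}, Adv. Comput. Math. \textbf{5} (1996), 281--295.

\bibitem{Sa} E.~Marques de S\'a, \emph{On the diagonals of integral matrices}, Czechoslovak Math. J. \textbf{30} (1980), 207--212.

\bibitem{PR} A.~Pe\~na and M.~L. Rezola, \emph{The inverse problem for linearly related orthogonal polynomials: General case}, arXiv:1810.01691.

\bibitem{Ro} H.~H. Rosenbrock, \emph{State-Space and Multivariable Theory}, Nelson, 1970.

\bibitem{Su} C.~Su\'arez, \emph{On linear combinations of two orthogonal polynomial sequences on the unit circle}, Adv. Difference Equ. (2010), Article ID 406231.

\bibitem{Uv} V.~B. Uvarov, \emph{The connection between systems of polynomials that are orthogonal with respect to different distribution functions}, U.S.S.R. Comput. Math. Math. Phys. \textbf{9} (1969), 25--36.

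\bibitem{Wi} N.~S. Witte, \emph{Bi-orthogonal systems on the unit circle, regular semi-classical weights and integrable systems -- II}, arXiv:0811.4027.

\end{thebibliography}

\end{document}
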